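# A Plykin attractor in the four-stage model on the sphere: a computer-free proof of uniform hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Kuznetsov's map of the sphere, composed of two dissipative stages and two differential rotations. Kuznetsov and Sataev charted its domain of hyperbolic chaos numerically. We prove that this domain exists and contains a neighborhood of the point $\varepsilon=T_1=T_2=1$. For these parameters the map has an explicit absorbing domain whose maximal invariant set is uniformly hyperbolic. This set contains a single attractor, which is of Plykin type, has exactly four holes, and attracts almost every point of the domain. The proof reduces to finitely many inequalities for elementary functions, which are listed in the text.

---

Uniformly hyperbolic attractors are the best understood form of chaos, and they persist under perturbation [1,2]. On the sphere the simplest one is the Plykin attractor, whose complement has four components [3]. Examples known to be hyperbolic, such as Plykin's map and Hunt's flow [4], were built around the geometry that the proof requires. It is much harder to establish hyperbolicity for a system given in advance by short formulas.

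Kuznetsov [5] proposed such a system and supported its hyperbolicity by computations; see also [6]. Kuznetsov and Sataev [7] added two parameters and located the hyperbolic region by measuring angles between stable and unstable directions along typical orbits. This test samples finitely many orbit segments, so it cannot show that the region is nonempty.

Rigorous results exist for other attractors. Wilczak [8] gave a computer-assisted proof of hyperbolicity for Kuznetsov's coupled van der Pol oscillators. He also tried the smooth variant of the Plykin model from [5], but ran out of computer memory. Ovsyannikov and Turaev [9] proved without a computer that an extended Lorenz model has a Lorenz attractor. We know of no earlier proof of hyperbolicity, at any parameter values, for the model of [5,7].

This article gives such a proof. Covering an invariant set by boxes that carry cones and norms is a standard idea [8,10]. Here a symmetry reduction and a concavity property of the derivative bring the number of boxes down to 33. All numbers below are hand evaluations of displayed formulas.

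## 1. The model system

The phase space is the sphere $x^2+y^2+z^2=1$. One period consists of four stages:

- **I.** $\dot x=-\varepsilon xy^2,\ \dot y=\varepsilon x^2y,\ \dot z=0$, for time 1.
- **II.** $\dot x=\pi(z/\sqrt2+1/2)y,\ \dot y=-\pi(z/\sqrt2+1/2)x,\ \dot z=0$, for time $T_1$.
- **III, IV.** Stages I and II with $x$ and $z$ interchanged, for times 1 and $T_2$.

Let $F$ be the map over one period.

**Theorem.** *Let $\varepsilon=T_1=T_2=1$, and let $U$ be the sphere with the four open discs of Section 2 removed. Then:*

1. *$F(U)\subset\operatorname{int}U$, and $\Lambda=\bigcap_{n\ge0}F^n(U)$ is uniformly hyperbolic, with one-dimensional stable and unstable directions.*
2. *$\Lambda$ contains exactly one attractor $\Lambda_0$. It is connected, one-dimensional and mixing. Its complement has exactly four components, each containing one disc.*
3. *Almost every orbit in $U$ tends to $\Lambda_0$ and is distributed according to its Sinai–Ruelle–Bowen measure.*

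*The same holds for every $C^2$ diffeomorphism that is $C^1$-close to $F$, and hence for all $(\varepsilon,T_1,T_2)$ near $(1,1,1)$.*

We fix $\varepsilon=T_1=T_2=1$ and put
$$u=-x,\quad R=r^2=1-z^2,\quad E=e^R,\quad \kappa=\pi/\sqrt2,\quad \eta=\arg(u+iEy),\quad w=\eta+\kappa z-\pi/2 .$$
Numerical values of angles are in degrees, so that $\kappa=127.279^\circ$.

As noted in [5], $F$ splits into two similar halves. It is the square of the map consisting of stages I and II followed by the interchange of $x$ and $z$. Integration shows that, up to a half-turn about the $z$-axis, this map is
$$g(u,y,z)=(z,\ r\sin w,\ r\cos w).\tag{1}$$

The map $g$ normalizes the group of half-turns about the coordinate axes. So $F^n$ and $g^{2n}$ differ by an isometry, and it suffices to study $g$ modulo this group, on the lune $u,z\ge0$. There $\eta$ is defined modulo $180^\circ$. We call a point *positive* if $y\ge0$ (that is, $0\le\eta\le90^\circ$) and *negative* if $y\le0$ (that is, $90^\circ\le\eta\le180^\circ$).

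Write $(y,z)=\rho(\sin\vartheta,\cos\vartheta)$. A tangent vector has orthonormal components $m=\rho\,d\vartheta$ and $a=du/\rho$, and slope $\sigma=a/m=\tan\alpha$. Define
$$\tan\chi=\frac{y}{uz}=\frac{\tan\eta}{zE},\qquad \beta=\chi+\alpha,$$
$$J=E\cos^2\eta+E^{-1}\sin^2\eta,\qquad s=R(\kappa-z\sin2\eta).$$
For a unit vector, $dz/r=-\sin\beta$ and $(u\,dy-y\,du)/r=\cos\beta$. Differentiating $w$ gives $r\,dw=J\cos\beta-s\sin\beta$. Hence $|\det Dg|=J$, and up to sign the image of the vector is
$$(m',a')=(s\sin\beta-J\cos\beta,\ \sin\beta).\tag{2}$$

Primes on these quantities denote values at successive images; in particular $\tan\chi'=(\tan w)/z$. Applying (2) twice, we obtain
$$(m'',a'')=(J'X_1+s'X_2,\ X_2),\tag{3}$$
$$X=\big(\cos(\gamma-\psi),\sin(\gamma-\psi)\big)+Q\,(-\cos\chi',\sin\chi'),\tag{4}$$
where $\gamma=\beta-\eta$, $\psi=\chi'-\eta$ and $Q=s\sin\beta-(J-1)\cos\beta$. At the pole these formulas hold by continuity.

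## 2. The absorbing domain

In this section $-90^\circ<\eta<90^\circ$. Let $H$ be the following open polygon in the $(z,\eta)$ plane. Its boundary starts at $(.3,61)$ and follows a descending staircase, whose steps are given in Table 1, to $(.94,29)$. It returns through
$$(.94,-30),\ (.9,-30),\ (.9,-50),\ (.48,-50),\ (.48,0),\ (.35,0),\ (.35,24),\ (.3,24).$$
The four discs of the theorem are $H$ and its symmetric copies.

**Table 1.** The staircase, and lower bounds for the images $(z',\eta')$ of the points $(z_*,61)$.

| height | right end | $z_*$ | $z'$ | $\eta'$ |
|---|---|---|---|---|
| 61 | .63 | .55 | .6302 | 61.2 |
| 56.5 | .74 | .48 | .743 | 56.6 |
| 55 | .77 | .4615 | .7702 | 55.07 |
| 54 | .78 | .453 | .782 | 54.2 |
| 52.5 | .80 | .438 | .802 | 52.8 |
| 50 | .83 | .415 | .832 | 50.2 |
| 47 | .86 | .39 | .861 | 47.1 |
| 43 | .885 | .365 | .888 | 43.3 |
| 41 | .90 | .352 | .9006 | 41.1 |
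| 37 | .915 | .335 | .9156 | 37.9 |
| 33 | .93 | .315 | .931 | 33.4 |
| 29 | .94 | .3 | .941 | 29.6 |

On $\partial H$ we have $|w|<90^\circ$, and
$$z'=r\cos w,\qquad \tan\eta'=e^{1-z'^2}\,r\sin w/z .$$
Thus $\eta'$ increases with $\eta$. At fixed $\eta$ and for $w>0$,
$$\partial_z\ln\tan\eta'=2z\cos^2w+\kappa R\sin2w+\kappa\cot w-1/(zR).\tag{5}$$

We check that the image of every side misses $\overline H$.

- On the top side $z'$ decreases. Expression (5) is positive there: for $z\le.45$ we have $\kappa\cot w>4>1/(zR)$, and for $z\ge.45$ the two middle terms exceed $3>1/(zR)$. By Table 1 the image passes above the staircase.
- On the steps of heights 56.5 and 55 we have $w\ge45^\circ$, and (5) decreases in $z$. So $\eta'$ is smallest at an end of the step. At the four ends it exceeds $61.4^\circ$. The adjoining risers follow by monotonicity in $\eta$.
- On the staircase from $(.77,54)$ onward, $z'<.3$. The largest value is $.2995$, at that corner.
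- On $z=.94$ we have $z'<.342$, and $z'\ge.3$ implies $\eta'<23.5^\circ$.
- On the next three sides $\eta'<0$ and $z'<.478$. On $\eta=-50^\circ$, use the tangent line to the concave function $\ln z'$ at $z=.777$.
- On the four sides from $(.48,-50)$ to $(.3,24)$, $\eta'<-50^\circ$ and $z'<.9$.
- The side $z=.3$ goes to $u=.3$, whereas $u>.3$ on $\overline H$.

Both $H$ and $g(H)$ contain the fixed point $z=1/\sqrt2$, $\eta=0$. Therefore $\overline H\subset g(H)$, and $U$ is absorbing for $g$ and for $F$.

## 3. Method for proving the hyperbolicity

All points from now on belong to $\Lambda$. We shall prove that for some $c>0$,
$$\|Dg^n\|\ge c\,(1.01)^{n/2}\max\big(1,|\det Dg^n|\big)\quad\text{on }\Lambda,\ n\ge0.\tag{6}$$

### Blocks, cones and weights

A point is *simple* in either of two cases:

- it is positive, $u\le.63$, and either $z<.45$, or $z<.58$ and $\eta<78^\circ$;
- it is negative, $u\le.43$ and $z<.45$.

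The *cells* are the rectangles $[z_1,z_2]\times[\eta_1,\eta_2]$ of Table 2. Simple points and points of cells are *admissible*. They include all positive points with $u\le.63$ and all negative points with $u\le.208$. They also include negative points with $u\le.321$ and $z\le.84$.

We cut an orbit into blocks, taking one step from a simple point and two steps from a point of a cell.

All cones have $m>0$ and share the following upper limits:

> **(U)** $\alpha\le50^\circ$ in cells 1–3, and $\alpha\le45^\circ$ in the other cells. At positive simple points, $\alpha\le50^\circ$ and $\beta\le132^\circ$. At negative simple points, $\alpha\le34^\circ$.

Each cone also has a lower limit and two weight functions $N,\tilde N$.

- A simple point has the cone $\alpha\ge19^\circ$, with $N=\tilde N=\min(a,m)$.
- A simple point with $u\le.43$, $z<.45$ and $\chi\ge78^\circ$ also has a wide cone, denoted S. It is $\alpha\ge-36^\circ$, enlarged to $\alpha\ge-45^\circ$ if $\chi\ge84^\circ$. Here $N=.79m$ and $\tilde N=1.41m$.
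- A cell has the cone $\alpha\ge\alpha_0$. With $\sigma_0=\tan\alpha_0$ and $b$ from Table 3, we set
$$N=\min\big(m,\ Am+(1-A)a\big),\qquad A=\frac{b-\sigma_0}{1-\sigma_0}.$$
We define $\tilde N$ and $\tilde A$ in the same way from $\tilde b$, except that $\tilde N=\tilde bm$ if $\tilde b>1$.

In a cell, $N/m$ interpolates between $b$ at $\alpha_0$ and 1 at $45^\circ$. Since $b,\tilde b\ge\sigma_0$, we have $N,\tilde N\ge\min(a,m)$ in every cell.

Consider $k$ consecutive blocks with derivatives $D_0,\dots,D_{k-1}$, the signs being chosen as in (2) and (3). Define linear functionals backward by
$$\ell_k=\tilde\ell_k=2m,\qquad \ell_j=\frac{\ell_{j+1}\circ D_j}{1.01},\qquad \tilde\ell_j=\frac{\tilde\ell_{j+1}\circ D_j}{1.01\,|\det D_j|}.$$

**Proposition.** *A block that starts at an admissible point ends at an admissible point. On every cone at the start of block $j$ we have $\ell_j\ge N$ and $\tilde\ell_j\ge\tilde N$.*

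We prove this in Section 4 by backward induction on $j$. By linearity, in a cell it suffices to check the rays $\alpha_0$ and $45^\circ$, and also $50^\circ$ in cells 1–3.

### Reduction to corners

Let $c=(\sin T,\cos T)$. By (4),
$$c\cdot X=\sin(\gamma-\psi+T)+Q\sin(\eta+\psi-T).\tag{7}$$
Let $z,\eta,\gamma,\psi$ vary independently in intervals, the angular ones shorter than $180^\circ$. Put $h=(\sinh R-zR)/2$.

**Lemma.** *Assume that $z\ge.45$ and $0\le\eta+\psi-T\le180^\circ$. Assume that everywhere either $\kappa\sin\beta\ge J$ or $135^\circ\le\eta,\beta\le180^\circ$. Assume finally that $Q\ge6h$ when $z=z_2$ and $\eta\in\{\eta_1,\eta_2\}$. Then (7) is bounded below by its least value at the eight corners with $z=z_2$, provided that this value is nonnegative.*

*Proof.* Differentiation gives
$$-\frac{\partial_zQ}{2z}=\kappa\sin\beta-p\sin\beta-q\cos\beta,$$
where $p=(z-R/2z)\sin2\eta$ and $q=E\cos^2\eta-E^{-1}\sin^2\eta$. Since $p^2+q^2\le\sin^22\eta+q^2=J^2$, the right side is nonnegative under the first alternative. Under the second, each term is nonnegative. So we may put $z=z_2$.

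As a function of $\eta$, $Q$ is a first harmonic minus $h\cos(3\eta+\gamma)$. The harmonic is at least $5h$ at both ends, hence throughout. Thus $Q\ge4h$ and $\partial_\eta^2Q\le-Q+8h\le Q$. It follows that $\partial_\eta^2\ln Q\le1$. Since $(\ln\sin)''\le-1$, the last term of (7) is log-concave in $\eta$ and is smallest at an end.

Finally, (7) is a first harmonic in $\gamma$ and in $\psi$. Such a function is concave between two points at which it is nonnegative. ∎

In cells 11, 12, 14 and 15 the hypotheses can fail, and we use a direct bound. For $z\ge.94$, $Q$ differs by at most $.75R^2$ from
$$R\big(\kappa\sin(\eta+\gamma)-\cos(\eta-\gamma)\big)=Rq_0\sin(\eta-\eta_0).$$
The product formula for sines then gives
$$c\cdot X\ge\sin(\gamma-\psi+T)-Rq_0\sin^2\frac{\eta_0+\psi-T}{2}-.75R^2 .\tag{8}$$
On the lower rays of these four cells, $q_0\le2.25$ and $|\eta_0+\psi-T|\le26^\circ$ for the covectors used. In cell 11, $q_0\le2.03$. The loss in (8) is therefore at most $R/5$.

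## 4. Chart of cells. Verification of the estimates

In Table 2, $\gamma_1$ is a lower bound for $\gamma$ on the ray $\alpha_0$, and $\psi_2$ is an upper bound for $\psi$. Both follow from $\tan\chi=\tan\eta/(zE)$ and $\tan\chi'=(\tan w)/z$.

The two vectors are (4) at $(z_2,\gamma_1,\psi_2)$, for $\eta=\eta_1$ and $\eta=\eta_2$. The other corners give larger values for the covectors used. In the four cells treated by (8), we list only the first term of (4). The last column encloses $\zeta=r\cos w$, with $w$ reduced to $[0,180^\circ]$.

**Table 2.**

| cell | $z$ | $\eta$ | $\alpha_0$ | $\gamma_1$ | $\psi_2$ | $X(\eta_1)$ | $X(\eta_2)$ | $\zeta$ |
|---|---|---|---|---|---|---|---|---|
| 1 | .58–.74 | 56–80 | 19 | 14.8 | 11.1 | .734, .690 | 1.014, .924 | .06, .58 |
| 2 | .74–.77 | 55–80 | 19 | 14.8 | 13.6 | .784, .573 | 1.048, .788 | .02, .345 |
| 3 | .77–.80 | 52–80 | 19 | 14.8 | 16.6 | .822, .422 | 1.077, .639 | −.02, .3 |
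| 4 | .80–.83 | 50–80 | 19 | 15.1 | 19.5 | .857, .297 | 1.093, .494 | −.06, .284 |
| 5 | .83–.86 | 47–80 | 19 | 15.4 | 22.5 | .885, .164 | 1.096, .345 | −.1, .257 |
| 6 | .86–.885 | 43–80 | 19 | 15.8 | 25.2 | .902, .048 | 1.090, .218 | −.11, .236 |
| 7 | .885–.90 | 41–80 | 19 | 16.2 | 26.8 | .912, −.010 | 1.082, .145 | −.13, .208 |
| 8 | .90–.915 | 37–80 | 17 | 14.5 | 28.5 | .914, −.119 | 1.065, .041 | −.13, .208 |
| 9 | .915–.93 | 33–80 | 17 | 14.8 | 30.1 | .922, −.180 | 1.049, −.033 | −.13, .208 |
| 10 | .93–.94 | 29–80 | 17 | 15.2 | 31.2 | .928, −.218 | 1.038, −.079 | −.13, .208 |
| 11 | .94–.955 | 0–32 | 14 | 12.4 | 32.9 | .937, −.350 | | .13, .297 |
| 12 | .955–.976 | 0–32 | 11 | 9.7 | 35 | .904, −.427 | | .08, .253 |
| 13 | .94–.976 | 32–90 | 16 | 14.4 | 34.8 | .925, −.320 | .989, −.274 | −.17, .163 |
| 14 | .976–1 | 0–180 | 10 | 9.3 | 37.3 | .883, −.469 | | −.218, .218 |
| 15 | .95–.976 | 155–180 | 6 | 6 | 34.9 | .875, −.483 | | .17, .311 |
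| 16 | .95–.976 | 130–155 | 2 | 2 | 34.5 | .947, −.509 | .926, −.551 | ±(.2, .313) |
| 17 | .955–.976 | 90–130 | 2 | 2 | 33.9 | .907, −.442 | .952, −.499 | −.286, −.122 |
| 18 | .943–.955 | 90–133 | −1 | −1 | 30.9 | .950, −.360 | 1.047, −.471 | −.321, −.155 |
| 19 | .925–.943 | 90–126 | −8.5 | −8.5 | 28.8 | .920, −.379 | 1.061, −.481 | −.348, −.166 |
| 20 | .91–.925 | 90–120 | −13 | −13 | 26 | .927, −.321 | 1.108, −.406 | −.351, −.176 |
| 21 | .875–.91 | 90–120 | −15 | −15 | 23.8 | .945, −.252 | 1.168, −.342 | −.401, −.176 |
| 22 | .86–.875 | 90–120 | −27 | −27 | 18.9 | .877, −.189 | 1.218, −.263 | −.4, −.169 |
| 23 | .84–.86 | 90–120 | −27 | −27 | 17 | .900, −.102 | 1.280, −.172 | −.413, −.157 |
| 24 | .815–.84 | 90–120 | −34 | −34 | 14.4 | .834, −.085 | 1.275, −.124 | −.424, −.137 |
| 25 | .77–.815 | 90–116 | −36 | −36 | 11.3 | .829, .021 | 1.268, .040 | −.408, −.088 |
| 26 | .69–.77 | 89–112 | −36 | −36.2 | 6.5 | .822, .231 | 1.279, .325 | −.32, .041 |
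| 27 | .58–.69 | 87–107 | −36 | −36.5 | −.5 | .740, .537 | 1.204, .747 | −.19, .268 |
| 28 | .45–.58 | 78–103 | −36 | −37.5 | −5.2 | .497, .591 | 1.071, 1.116 | .04, .629 |
| 29 | .58–.71 | 78–90 | −15 | −17 | 3.7 | .790, .642 | 1.011, .812 | −.01, .385 |
| 30 | .71–.77 | 78–90 | −15 | −17 | 9 | .856, .385 | 1.049, .512 | −.1, .143 |
| 31 | .77–.83 | 78–90 | −9 | −10.9 | 15.1 | .933, .194 | 1.089, .266 | −.16, .045 |
| 32 | .83–.885 | 78–90 | 2 | .4 | 21.5 | 1.004, .065 | 1.109, .087 | −.18, −.03 |
| 33 | .885–.944 | 78–90 | 8 | 6.8 | 29.2 | .986, −.183 | 1.036, −.182 | −.19, −.085 |

### Blocks of length one

At a positive simple point, $s\ge1.14$, $J\le.893$ and $\chi\ge58^\circ$. Here we use that $\eta\ge61^\circ$ when $z\ge.3$. Moreover, $s\le\kappa$ and $J\le.64$ for $z\le.3$, while $s\le2.03$ for $z\ge.3$. At a negative simple point, $1.77\le s\le2.25$, $J\le.56$ and $\chi\le104^\circ$.

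With (U), these bounds give
$$\cot\alpha'=s-J\cot\beta\le2.88<\cot19^\circ .$$
The image is positive with $u\le.58$, or negative with $u\le.15$. So it is admissible, and the image vector satisfies the lower limit of a cone whose weights are at least $\min(a',m')$.

Take a unit vector in the cone $\alpha\ge19^\circ$. At a positive point $77^\circ\le\beta\le132^\circ$, so $\min(a',m')\ge.74$, whereas $\min(a,m)\le.708$. At a negative point the corresponding numbers are $.66$ and $.56$. Since $J<1$, both inductive inequalities follow.

In the cone S we have $s\ge1.61$ and $J\le.56$, and
$$\frac{a'}m=\sin\chi+\sigma\cos\chi\ge.8,\qquad \frac{m'}m=s\frac{a'}m-J(\cos\chi-\sigma\sin\chi)\ge.8 .$$
This suffices, because $.8\ge1.01\cdot.79$ and $.8/.56\ge1.01\cdot1.41$.

### Preservation of the upper limits

After one step from a simple point, $\cot\alpha'\ge.91$. We have $\cot\alpha'\ge1$ unless the image has $u\ge.4$ and $z\le.79$. Such an image is simple or lies in cells 1–3.

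If the image is simple, it is positive. A positive starting point gives $\chi'\le74^\circ$, and a negative one gives $\alpha'\le40^\circ$. So (U) is preserved.

Next consider a block of length two with $z\ge.75$. Then $|\gamma-\psi|\le50^\circ$. For $z\ge.94$ we have $|Q|\le.4$. For $z\le.94$, either $59^\circ\le\chi'\le90^\circ$ and $Q\le1.04$, or $\chi'\ge90^\circ$ and $Q\ge-.01$. In each case (4) gives $X_1>0$, so $m''\ge s'a''$.

For $z\le.75$, the argument of $X$ equals $180^\circ-\chi'-\alpha'$. At a positive point, $\chi'\ge59.2^\circ$ and $\cot\alpha'\le s+1.2J\le2.62$. At a negative point, $\chi'\ge73^\circ$ and $\alpha'\ge13^\circ$. So the argument is at most $100^\circ$, and
$$\cot\alpha''\ge s'-.177J' .$$

For $|\zeta|\le.45$ these estimates give $\alpha''\le39^\circ$. For $\zeta\ge.45$ we have $\eta'\ge61^\circ$, $s'\ge1.02$ and $J'\le.893$, so $\alpha''\le50^\circ$. The end point then has $\chi''\le77^\circ$ and is simple or lies in cells 1–3. A negative simple end point occurs only when $z\ge.75$, and then $s'\ge1.64$ and $\alpha''\le32^\circ$. Thus (U) is preserved.

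### The lower rays

Table 3 gives bounds for $J$ and for
$$J'=\frac{e^{1-\zeta^2}(1-\zeta^2)}{z^2+e^{2(1-\zeta^2)}(R-\zeta^2)},$$
which increases with $z$ and with $|\zeta|$.

In the unstarred rows $1.78\le s'\le2.33$. The upper bound improves to $2.10$ in cells 11 and 15, to $2.16$ in cell 12, and to $2.20$ in cell 16.

We apply the Lemma, or (8), to the linear forms in (3). On the ray $\alpha_0$ this yields
$$\sigma''\ge\sigma_1,\qquad m''\ge Lm,\qquad m''\ge\tilde L\,JJ'm .$$
In the starred rows, $L$ and $\tilde L$ bound $\min(a'',m'')$ instead of $m''$. The slopes in those rows are treated below.

**Table 3.**

| cell | $J\le$ | $J'$ | $\sigma_1$ | $L$ | $\tilde L$ | $b$ | $\tilde b$ | block ends in |
|---|---|---|---|---|---|---|---|---|
| 1* | .95 | ≤.893 | | .72 | .84 | .345 | .345 | |
| 2* | .95 | ≤.893 | | .60 | .70 | .345 | .345 | |
| 3* | .99 | ≤.99 | | .44 | .44 | .345 | .345 | |
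| 4 | 1.01 | .82–1.08 | .18 | 1.29 | 1.40 | .345 | .345 | 12, 14–33, S |
| 5 | 1.03 | .90–1.19 | .11 | 1.14 | 1.15 | .345 | .345 | 15–32, S |
| 6 | 1.06 | 1.02–1.32 | .036 | 1.06 | .96 | .345 | .345 | 16–32, S |
| 7 | 1.06 | ≥1.13 | −.011 | 1.06 | .88 | .345 | .345 | 18–31, S |
| 8 | 1.08 | ≥1.22 | −.145 | .87 | .66 | .306 | .306 | 19–31, S |
| 9 | 1.08 | ≥1.33 | −.225 | .84 | .58 | .306 | .306 | 20–30, S |
| 10 | 1.09 | ≥1.45 | −.263 | .87 | .55 | .306 | .306 | 21–30, S |
| 11 | 1.13 | ≥1.69 | −.48 | .80 | .42 | .34 | .32 | 22–28, S |
| 12 | 1.10 | ≥1.85 | −.64 | .71 | .34 | .30 | .33 | 24–28, S |
| 13 | 1.06 | ≥1.55 | −.47 | .71 | .43 | .30 | .33 | 22–28, S |
| 14 | 1.05 | ≥2.08 | −.672 | .72 | .33 | .30 | .32 | 24–28, S |
| 15 | 1.11 | ≥2.19 | −.60 | .84 | .34 | .35 | .33 | 24–28, S |
| 16 | 1.07 | ≥2.33 | −.59 | .94 | .378 | .40 | .37 | 24–28, S |
| 17 | 1 | ≥1.83 | −.87 | .57 | .31 | .44 | .43 | S |
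| 18 | 1 | ≥1.72 | −.68 | .70 | .40 | .49 | .54 | 28, S |
| 19 | .973 | ≥1.53 | −.97 | .50 | .34 | .39 | .47 | S |
| 20 | .94 | ≥1.41 | −.67 | .57 | .43 | .41 | .58 | 28, S |
| 21 | .93 | ≥1.17 | −.61 | .53 | .49 | .38 | .66 | 28, S |
| 22 | .91 | ≥1.08 | −.38 | .56 | .57 | .43 | .78 | 28, S |
| 23 | .91 | ≥.99 | −.21 | .73 | .81 | .47 | 1 | 28, 29, S |
| 24 | .90 | ≥.89 | −.16 | .65 | .81 | .43 | 1 | 28, 29, S |
| 25 | .85 | ≥.76 | 0 | .82 | 1.2 | .43 | 1 | 28–31, S |
| 26 | .79 | .62–.91 | .16 | 1.13 | 1.99 | .51 | .99 | 17–33, S |
| 27* | .69 | ≤.70 | | .66 | 1.36 | .65 | 1 | |
| 28* | .59 | ≤.72 | | .729 | 1.7 | .72 | 1.41 | |
| 29* | .66 | ≤.78 | | .66 | 1.28 | .65 | 1.26 | |
| 30 | .71 | .65–.78 | .24 | 1.28 | 2.5 | .44 | .92 | 14–33 |
| 31 | .76 | .75–.96 | .143 | 1.05 | 1.7 | .46 | 1 | 18–33 |
| 32 | .83 | .91–1.26 | .045 | 1.02 | 1.2 | .55 | 1 | 28–32, S |
| 33 | .91 | ≥1.15 | −.26 | .71 | .68 | .45 | .84 | 28, 29, S |

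In each starred row, $L\ge1.01b$ and $\tilde L\ge1.01\tilde b$. In each other row, every cone in the last column satisfies
$$L\,N(1,\sigma_1)\ge1.01b,\qquad \tilde L\,\tilde N(1,\sigma_1)\ge1.01\tilde b .$$
These are the inductive inequalities on the lower ray.

For example, in cell 19 the smaller corner value of $m''$ is $1.53\cdot1.061-2.33\cdot.481>.502$. This gives $L=.50$, $\tilde L=.34$ and $\sigma_1=-.97$. The required inequalities are $.50\cdot.79\ge1.01\cdot.39$ and $.34\cdot1.41\ge1.01\cdot.47$.

### Where the blocks end

We now justify the last column of Table 3 and check the lower limits of the receiving cones. Put $t=90^\circ-\eta'$ and $v=\kappa\zeta-t$, so that
$$\tan t=\frac{z}{e^{1-\zeta^2}\sqrt{R-\zeta^2}} .$$
By (1), the block ends at $\big(\zeta,\sqrt{1-\zeta^2}\sin v,\sqrt{1-\zeta^2}\cos v\big)$.

The function $t$ increases with $z$ and is even and convex in $\zeta$. Hence, for $-90^\circ<v\le0$, $z''$ decreases with $z$ and is log-concave in $\zeta$. The bounds below follow by inserting the ranges from Table 2. There are four cases.

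**Case $\zeta\ge0$, $v\ge0$.** The end point is positive. This occurs only for cells 1–4 and 27–29. We use $\cot\alpha''=s'+J'X_1/X_2$.

- In cells 1 and 29, $J'X_1/X_2\le.99$, so $\alpha''\ge17^\circ$. If $\zeta\ge.285$, then $s'\le1.9$ and $\alpha''\ge19^\circ$. Otherwise $z''\ge.9$.
- In cell 28, $\cot\alpha''\le2.205+.692$, so $\alpha''\ge19^\circ$.
- In cells 2 and 27, $J'X_1/X_2$ is at most $1.23$ and $1.13$ respectively, so $\alpha''\ge16^\circ$. Also $z''\ge.9$. If $z''\le.94$, then $\zeta\ge.2$, $s'\le2.04$ and $\alpha''\ge17^\circ$.
- In cells 3 and 4, $v\ge0$ forces $\zeta\ge.2$, $s'\le2$ and $\eta''\le32^\circ$. Cell 3 gives $z''\ge.94$ and $\alpha''\ge14^\circ$. Cell 4 gives $z''\ge.955$ and $\alpha''\ge11^\circ$.

In the remaining cases it is enough to know, for the starred cells, that $\alpha''\ge13^\circ$ for cell 3 and $\alpha''\ge16^\circ$ for the others.

**Case $\zeta\ge0$, $v\le0$.** The end point is negative and $u''=\zeta$. The needed bounds on $z''$ are as follows.

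| cells | 5, 6, 26 | 7, 31 | 8 | 9 | 10 | 11, 13 | 12, 14–16 |
|---|---|---|---|---|---|---|---|
| $z''\le$ | .976 | .955 | .943 | .925 | .91 | .875 | .84 |

For cell 6 we also have $\eta''\le155^\circ$.

Outside cells 11–16, either $u''\le.208$ or $z''\ge.95$, so the end point is admissible. From cells 11–16 we have $u''\le.313$, which suffices if $z''\le.84$. If $z''\ge.84$, then $u''\le.297$ and $|v|\ge25.9^\circ$, so $\eta''\le120^\circ$.

**Case $\zeta\le0$, $v\ge-90^\circ$.** The end point is positive, $u''\le.43$, and
$$\cot\chi''=|\zeta|\cot(t+\kappa|\zeta|).$$
For $z\ge.69$ we have $t\ge19.3^\circ$, so $\chi''>78.4^\circ$. Then $\eta''>78^\circ$ whenever $z''\ge.45$. For cells 27 and 29 the same conclusion about $\eta''$ follows from $t\ge14.6^\circ$, $|\zeta|\le.19$ and $\tan\eta=zE\tan\chi$. The bounds on $z''$ are as follows.

| cells | 3, 4, 26, 30, 31 | 5, 6, 32 | 7, 8, 25 | 9, 10 | 13, 14, 23, 24, 33 | 16, 18, 20–22 | 17, 19 |
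|---|---|---|---|---|---|---|---|
| $z''<$ | .944 | .885 | .83 | .77 | .71 | .58 | .45 |

From cells 17 and 19 we have $\chi''\ge84^\circ$, so the enlarged cone S applies. From cells 13 and 14 we have $t\ge45.3^\circ$. This gives $\eta''\ge87^\circ$ when $z''\ge.58$, and $\eta''\ge89^\circ$ when $z''\ge.69$.

**Case $v\le-90^\circ$.** The end point is negative, with $u''\le.43$ and
$$z''=\sqrt{1-\zeta^2}\,\sin(\kappa|\zeta|-\eta').$$
This is below $.45$ except possibly from cells 14, 16 and 18. For these cells $u''\le.321$. The bound on $z''$ is $.62$ for cells 14 and 16, and $.47$ for cell 18.

### The upper rays

Take a unit vector with $\alpha=45^\circ$, or with $45^\circ\le\alpha\le50^\circ$ in cells 1–3. Two steps preserve the order of directions, and (U) has been checked. So the image lies in the same receiving cone as the image of the lower ray.

Table 4 lists lower bounds for $A$ and $\tilde A$ over the receiving cells. Its last column gives the resulting lower bounds for $N(m'',a'')/m$ and $\tilde N(m'',a'')/(JJ'm)$.

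The first five rows apply the Lemma to the smallest rectangle containing the listed cells. The sixth uses (8). The last three use (7) directly.

**Table 4.**

| cells | estimate | $A,\tilde A$ | result |
|---|---|---|---|
| 1–3, 29, 30 | $\gamma_1=40.6$, $\psi_2=16.6$; $a''\ge.79$, $m''\ge.97a''$ | 0, 0 | 1.08, 1.08 (2 in cell 29) |
| 4, 5 | $\gamma_1=41$, $\psi_2=22.5$; corners (.824, .649), (1.018, .630) | .13, .16 | 1.13, 1.02 |
| 6 | $\gamma_1=41.8$, $\psi_2=25.2$; (.852, .551), (1.026, .534) | .37, .34 | 1.4, 1.08 |
| 7, 8 | $\gamma_1=42.2$, $\psi_2=28.5$; (.887, .422), (1.031, .415); $J'\le1.52$ | .46, .53 | 1.4, 1.1 |
| 9, 10 | $\gamma_1=42.8$, $\psi_2=31.2$; (.912, .319), (1.027, .322); $J'\le1.81$ | .51, .65 | 1.4, 1.1 |
| 11–17 | $\gamma-\psi\ge6$; loss in (8) at most .07; $J'\le e$ | .62, .85 | 1.3, 1.03 |
| 18–21, 33 | $\gamma-\psi\ge12$, $Q\ge-.01$ | .72, 1 | 1.4, 1.3 |
| 22–25, 31, 32 | $\gamma-\psi\ge21.5$, $Q\ge0$; $J'\le1.6$ | .36, .53 | 1.015, 1.2 |
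| 26–28 | $\gamma-\psi\ge37$, $Q\ge.17$, $\sin\chi'\ge.87$; $a''\ge.749$, $m''\ge.96$ | 0, 0 | 1.05, 1.46 |

In each row the two results exceed $1.01$ and $1.01\max(1,\tilde b)$ respectively. The same inequalities hold if the block ends in S, since then $m''\ge.96$ and $m''/(JJ')\ge.85$. This completes the proof of the Proposition. ∎

## 5. The Plykin attractor

We first show that every orbit in $\Lambda$ reaches an admissible point within six steps. Formula (1) gives the following.

- A point with $u,z\le.48$ is positive, or has a positive image with $u\le.48$.
- A positive point with $z\ge.48$ is admissible or has an admissible image.
- A negative point with $.48<z<.9$ has $\eta\le130^\circ$. Its second image is admissible or has $u,z\le.48$.
- The second image of a negative point with $z\ge.9$ has $u\le.44$, and is positive or has $z<.9$.

Every point, or its first image, falls under one of these cases.

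From an admissible point, apply the Proposition to the unit vector with $\alpha=19^\circ$. After $k$ blocks its length is at least
$$\tfrac12\sin19^\circ\,(1.01)^k\max\Big(1,\prod_j|\det D_j|\Big).$$
Blocks have length at most two, so (6) follows.

By (6), the larger singular value of $Dg^n$ grows exponentially and the smaller one decays exponentially, uniformly on $\Lambda$. A uniform exponential gap between singular values over a compact invariant set implies a dominated splitting [11]. The angle between its two bundles is bounded below, so the growth rates along them are comparable to the singular values. Hence $\Lambda$ is uniformly hyperbolic, which proves statement 1.

This statement persists under $C^1$-small perturbations [2]. The rest of the argument uses only it and the fact that the image of each disc contains a disc.

The chain recurrent part of $\Lambda$ is a finite union of basic sets, and at least one of them is an attractor. All orbits are of saddle type. So each attractor or repeller among these sets is one-dimensional and has finitely many connected mixing pieces. By Plykin's theorem [3], the complement of each such piece $B$ in the sphere has finitely many components, and at least four.

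We claim that each of these components contains one of the four discs. Every point outside $\Lambda$ lies in a forward image of a disc. That image is connected, misses $\Lambda$ and contains a disc. So a component $D$ containing no disc would lie in $\Lambda$.

Such a $D$ is periodic. It therefore contains a piece $B_1$ of a repeller if $B$ is attracting, or of an attractor if $B$ is repelling. Some complementary component of $B_1$ lies inside $D$ and again contains no disc. Repeating the argument produces infinitely many distinct pieces, which is impossible.

Thus $B$ has exactly four complementary components, with one disc in each. A second piece would lie in one of these components, and could not separate the other three discs from one another. So there is exactly one piece, and it is the attractor $\Lambda_0$. This proves statement 2.

For a $C^2$ diffeomorphism, the stable set of a basic set that is not an attractor has zero area. Almost every point in the basin of a hyperbolic attractor is generic for its Sinai–Ruelle–Bowen measure [12,13]. Every orbit in $U$ tends to a basic set of $\Lambda$, so statement 3 follows. ∎

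## 6. Conclusions

We have proved that the four-stage model has a uniformly hyperbolic Plykin attractor on an open set of parameters. The estimates cover every orbit that stays in the absorbing domain. They exclude tangencies, weakly stable cycles and coexisting attractors there, which a test along typical trajectories can miss.

The result also yields smooth systems. The step functions that switch the four vector fields can be replaced by trigonometric polynomials close to them in $L^1$. This changes the period map little in $C^1$. We obtain flows on the sphere that are polynomial in the coordinates, analytic in time, and have a Plykin attractor in the period map.

The theorem does not quantify the neighborhood of $(1,1,1)$, and it does not cover the value $\varepsilon=0.77$ used for the main chart in [7]. The boundary of the hyperbolic region and the two exit scenarios described there remain numerical findings.

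## References

1. S. Smale, Differentiable dynamical systems, Bull. Amer. Math. Soc. 73 (1967), 747–817.
2. A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
3. R. V. Plykin, Sources and sinks of A-diffeomorphisms of surfaces, Math. USSR Sb. 23 (1974), 233–253.
4. T. J. Hunt, *Low Dimensional Dynamics: Bifurcations of Cantori and Realisations of Uniform Hyperbolicity*, PhD thesis, University of Cambridge, 2000.
5. S. P. Kuznetsov, A non-autonomous flow system with Plykin type attractor, arXiv:0901.3533.
6. S. P. Kuznetsov, Plykin-like attractor in non-autonomous coupled oscillators, arXiv:0811.2489.
7. S. P. Kuznetsov, I. R. Sataev, Parameter space arrangement for a model system nearby domain of existence of Plykin type attractor, arXiv:1910.14394.
8. D. Wilczak, Uniformly hyperbolic attractor of the Smale–Williams type for a Poincaré map in the Kuznetsov system, SIAM J. Appl. Dyn. Syst. 9 (2010), 1263–1283.
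9. I. I. Ovsyannikov, D. V. Turaev, Analytic proof of the existence of the Lorenz attractor in the extended Lorenz model, arXiv:1508.07565.
10. S. L. Hruska, A numerical method for constructing the hyperbolic structure of complex Hénon mappings, Found. Comput. Math. 6 (2006), 427–455.
11. J. Bochi, N. Gourmelon, Some characterizations of domination, Math. Z. 263 (2009), 221–231.
12. R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.
13. D. Ruelle, A measure associated with Axiom-A attractors, Amer. J. Math. 98 (1976), 619–654.
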